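# Resolving with Sampled Demand for Online Linear Programming on Large Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

When customers come in finitely many types, several algorithms for online linear programming (OLP) have regret that stays bounded as the horizon $T$ grows. These guarantees treat the network as fixed. They say little about a network with many products, each of which has moderate demand. We determine, up to logarithmic factors, how the optimal regret grows with the size of a totally unimodular network, a class that includes hotel, single-line rail and hub-and-spoke networks. For $n$ customer types of comparable frequency and any number of resources, we give a policy whose regret is $O(n\log^3 n)$ for every horizon and every inventory. The known lower bound is $\Omega(n)$. The policy solves $O(\log n+\log\log T)$ LPs, each for one random sample of the remaining demand. It needs either the arrival probabilities or $3T$ historical requests. The bound extends to online matching and, with a factor equal to the largest tableau entry, to every consumption matrix. We also show that two standard approaches cannot attain it. For horizons up to nearly $n^3$, the argmax policy based on the fluid LP can have regret $\Omega(\sqrt{nT})$, even if it knows the probabilities and resolves in every period. Every policy that starts without data has worst-case regret $\tilde\Omega(\sqrt{nT})$, and $o(T)$ historical requests do not change the exponent.

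## 1 Introduction

In online linear programming (OLP), a seller with limited inventories faces a stream of customers and must decide on the spot whether and how to serve each of them. The model covers network revenue management, order fulfillment and advertisement allocation. In these applications the network is often large, while each product is requested only a moderate number of times in a season. We begin with the formal model.

There are $m$ resources with initial inventory $b\in\mathbb R_+^m$, and $n\ge2$ customer types. In each of $T$ periods one customer arrives, and is of type $j$ with probability $p_j$, independently of the past. Let $p_{\min}=\min_jp_j>0$. A type-$j$ customer is either rejected or served by one option from a set $O_j$, where $1\le|O_j|\le\Delta$. The sets $O_j$ partition $\{1,\dots,N\}$. Option $e$ earns $r_e\in[0,1]$ and consumes the $e$-th column of a matrix $A\in\mathbb R_+^{m\times N}$. Total consumption may never exceed $b$. The usual accept/reject problem is the case $\Delta=1$.

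Let $S$ be the $n\times N$ matrix with $(Sy)_j=\sum_{e\in O_j}y_e$. For a demand vector $d\in\mathbb R_+^n$, define

$$
\phi(b,d)=\max\{r^{\mathsf T}y:\ Ay\le b,\ Sy\le d,\ y\ge0\}.\tag{1}
$$

If $Z$ counts the arrivals of each type over the horizon, the *regret* of a policy is

$$
\mathrm{Reg}(T)=\mathbb E[\phi(b,Z)]-\mathbb E[\text{reward of the policy}].
$$

This also bounds the loss against the optimal online policy.

Many policies achieve $\mathrm{Reg}(T)=O(1)$ as $T\to\infty$. Li, Wang and Zhang (2024) do so without knowing $p$, without a non-degeneracy assumption, and with $O(\log\log T)$ solves of the *fluid* LP, in which demand is replaced by its estimated mean. Li and Zhang (2026) remove the LP solves altogether. In all such results the constant depends on the network.

To see why this matters, suppose that the types have comparable frequencies, and let $B=T/n$ be the average demand per type. Static booking limits already lose only $O(\sqrt B)$ per type. The standard proof of constant regret compares the demand of one type with the fluctuation of total demand, which is of order $\sqrt T$. Even for the best-conditioned matrices, it improves on static booking limits only when $B$ exceeds a power of $n$. It therefore does not tell us whether resolving helps on a large network.

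In this paper we show that it does, provided that the LP is solved for a *sample* of the demand. Take $\Delta=1$, $p_{\min}=\Omega(1/n)$ and a totally unimodular matrix $A$. Our policy loses $O(\log^3n)$ per type, whatever the horizon, the inventories, the rewards and the number of resources. This is optimal up to the logarithmic factor. With only $M$ solves, the loss per type is $\tilde O(MB^{1/(M+1)})$.

We also prove that two lessons from fixed networks fail on large ones. First, expected demand is no longer an adequate input for the argmax policy, which can lose $\Omega(\sqrt B)$ per type however often it resolves. Second, learning is no longer free. Without historical data, the best possible loss per type is $\tilde\Theta(\sqrt B)$. A history of length $\Theta(T)$ is necessary and sufficient for polylogarithmic loss. Table 1 summarizes these results.

**Table 1.** Worst-case regret on totally unimodular networks with $\Delta=1$, $p_{\min}=\Omega(1/n)$ and $T=nB$. The lower bounds in the third column hold for $B$ between a constant and $n^2/\mathrm{polylog}(n)$.

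| Policy | Information | Regret at horizon $nB$ | Supremum over $T$ | LP solves |
|---|---|---|---|---|
| Any (Arlotto and Gurvich 2019) | $p$ | – | $\Omega(n)$ | any |
| Any (Theorem 3) | none | $\tilde\Omega(n\sqrt B)$ | $\tilde\Omega(n^2)$ | any |
| Fluid argmax (Theorem 4) | $p$ | $\Omega(n\sqrt B)$ | $\Omega(n^2)$ | any |
| This paper (Theorem 1) | $p$, or $3T$ samples | $O(n\log^3n)$ | $O(n\log^3n)$ | $O(\log n+\log\log T)$ |
| This paper (Theorem 2) | $p$ | $\tilde O(MnB^{1/(M+1)})$ | – | $M$ |

The main technical contribution is a sensitivity theorem for LPs with a random right-hand side (Proposition 1). On a large network, the optimal solutions for two independent demand samples can be far apart. We prove that the second sample nevertheless has a *nearly* optimal solution that is close to the optimal solution of the first in *every* coordinate. The proof uses the fact that the two samples have the same law. The statement becomes false if one of them is replaced by its mean.

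The paper proceeds as follows. After a review of related work, Section 2 presents the policy and its regret bounds. Section 3 gives the lower bounds, and Section 4 concludes. Proofs not given in the text are in the appendix. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line, and a tilde hides logarithmic factors.

### 1.1 Literature Review

*Known distribution.* Jasin and Kumar (2012) prove constant regret for non-degenerate instances. Arlotto and Gurvich (2019), Bumpensanti and Wang (2020) and Vera and Banerjee (2021) remove that assumption. We use the compensated coupling of Vera and Banerjee (2021), applied to whole epochs.

*Unknown distribution.* Constant regret without knowledge of $p$ is obtained by Xie, Ma and Xin (2025), Li, Wang and Zhang (2024) and Li and Zhang (2026). Theorem 3 applies to each of these policies when it is run without historical data.

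*Dependence on the network.* Arlotto and Gurvich (2019, Lemma 1) give single-resource instances with unit consumption on which every policy has regret $\Omega(1/p_{\min})$ at a suitable horizon. Splitting their frequent types into identical copies gives the first row of Table 1. Li and Zhang (2026, Section 3.2) stress that their constant is not dimension-free. They report a construction of J. Zhang in which every policy has regret exponential in $m$, so some dependence on $A$ is unavoidable. Asadpour, Wang and Zhang (2020) obtain bounded loss on the long chain, a particular sparse network, when all rewards are equal. We know of no earlier bound that is nearly linear in the network size for general rewards and inventories.

*Sampled demand.* Solving LPs for simulated demand goes back to Talluri and van Ryzin (1999). Later uses of simulated or historical sample paths include Vera and Banerjee (2021), Chen et al. (2023), Banerjee and Freund (2024), Besbes, Kanoria and Kumar (2025) and Xu et al. (2026). Our quotas resemble the lower confidence bounds of Banerjee and Freund (2024). What is new here is the guarantee, together with the proof that a sample can outperform the true mean by a polynomial factor.

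*Techniques.* Lemma 3 uses the determinant argument of Matoušek, Nikolov and Talwar (2020) from discrepancy theory. The rotation of Gaussian vectors in Proposition 1 is a classical device (Pisier 1986). Theorem 3 uses moment matching, as in the estimation of nonsmooth functionals (Lepski, Nemirovski and Spokoiny 1999; Cai and Low 2011).

## 2 Main Results

We first introduce the one parameter of $A$ that enters our bounds. Let $P$ be the matrix obtained by stacking $A$, $S$ and $-\mathrm{Id}$, so that the constraints of (1) read $Py\le(b,d,0)$. A *basis* is a set $I$ of $N$ rows for which $P_I$ is nonsingular. Its basic solution $P_I^{-1}(b,d,0)_I$ is affine in $d$. We call its derivative $H_I\in\mathbb R^{N\times n}$ the *tableau* of $I$, and set

$$
\kappa=\max\Big\{1,\ \max_{I,e,j}|(H_I)_{ej}|\Big\},\qquad \Lambda=\frac{\kappa\Delta}{p_{\min}} .
$$

Thus $\kappa$ bounds the response of a single variable to a single unit of demand. It is a version of the circuit imbalance measure (Ekbatani, Natura and Végh 2022). Note that $n\le N\le\Lambda$. In many standard models, $\kappa$ does not grow with the network.

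**Lemma 1.** *If the matrix obtained by stacking $A$ and $S$ is totally unimodular, then $\kappa=1$. If $\Delta=1$ and $A$ is a $0/1$ matrix with at most two ones in each column, then $\kappa\le2$.*

For $\Delta=1$, the first condition says that $A$ is totally unimodular. This holds when products are intervals, such as hotel stays or trips along a rail line. It also holds when each product uses at most one inbound and one outbound leg of a hub. For general $\Delta$, it holds when each option uses one unit of one resource, as in edge-weighted matching and single-item fulfillment. The second condition covers every airline network whose itineraries have at most one connection.

Let $y(b,d)$ be the lexicographically largest optimal solution of (1). It is the unique optimum for a slightly perturbed objective, and the perturbation can be chosen independently of $(b,d)$. Hence, for fixed $b$, finitely many closed polyhedra cover $\mathbb R_+^n$, and on each of them $y(b,\cdot)$ is the basic solution of a fixed basis. In particular, $y(b,\cdot)$ is continuous, its derivative is almost everywhere a tableau, and

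$$
\|y(b,d)-y(b,d')\|_\infty\le\kappa\|d-d'\|_1.\tag{2}
$$

### 2.1 Sampling with Infrequent Resolving (SIR) Policy

A *schedule* is a sequence of integers $T=\tau_1>\dots>\tau_M>\tau_{M+1}=0$. Epoch $k$ starts when $\tau_k$ periods remain and ends when $\tau_{k+1}$ remain.

> **Algorithm 1 (SIR policy).** For $k=1,\dots,M$, let $b^k$ be the remaining inventory and do the following.
>
> 1. Take a Poisson$(\tau_k)$ number of fresh independent samples from $p$. Let $X_j$ be the number of samples of type $j$, plus an independent uniform variable on $[0,1]$.
> 2. Solve the sampled LP to obtain $y=y(b^k,X)$.
> 3. Give each option $e\in O_j$ the quota
> $$q_e=\Big\lfloor\Big(y_e-\frac{\tau_{k+1}}{4\Delta\tau_k}X_j\Big)_+\Big\rfloor .$$
> 4. During epoch $k$, serve a type-$j$ customer by any option of $O_j$ whose quota is not used up. If there is no such option, reject the customer.

The policy is feasible because $Aq\le Ay\le b^k$. It uses $p$ only through samples, so it runs on either a simulator or historical data. The margin in line 3 leaves part of each allocation undecided until the next epoch. The Poisson sample size makes the coordinates of $X$ independent, and the uniform variables give $X$ a density.

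### 2.2 Resolving Schedule

The *halving schedule* takes $\tau_{k+1}=\lfloor\tau_k/2\rfloor$ if $\tau_k>n$, and $\tau_{k+1}=0$ otherwise. It has no parameters, and it uses at most $2+\log_2(T/n)$ solves when $T\ge n$.

For very long horizons, the early epochs can be merged in the manner of Bumpensanti and Wang (2020). The *accelerated schedule* takes $\tau_{k+1}=\lceil\tau_k^{3/4}\rceil$ while $\tau_k>\Lambda^8$, and follows the halving rule afterwards. It uses $O(\log\Lambda+\log\log T)$ solves.

**Theorem 1 (Regret Bound).** *Under either schedule, for all $m,n,A,b,r,p$ and $T$, the SIR policy satisfies*

$$
\mathrm{Reg}(T)\le C\Lambda\log^3\Lambda .
$$

*The same bound holds if the policy has only $3T$ independent historical requests to sample from, and rejects everyone should they run out. In particular, on the networks of Lemma 1 with $p_{\min}=\Omega(1/n)$, the regret is $O(n\Delta\log^3(n\Delta))$.*

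**Remark 1 (Comparison with Literature).** For a fixed network, Theorem 1 is a constant-regret result of the familiar kind. Its content is that $C$ is absolute: no power of $m$ or $n$ multiplies $1/p_{\min}$. Earlier proofs combine a Lipschitz bound such as (2), due to Mangasarian and Shiau (1987), with concentration. That argument is effective only while at least about $\Lambda^2$ periods remain, so it gives a quadratic bound. Theorems 3 and 4 show that the quadratic growth is real for the fluid argmax policy and for all policies without data. ∎

### 2.3 Proof of Regret Bound

The proof has four steps.

**Step 1: Regret decomposition.** Let $Z^k$ count the arrivals in the last $\tau_k$ periods, and let $a^k\in\mathbb Z_+^N$ count the options used in epoch $k$. Since $\phi(\cdot,0)=0$, telescoping gives

$$
\mathrm{Reg}(T)=\sum_{k=1}^M\mathbb E[L_k],\qquad L_k=\phi(b^k,Z^k)-r^{\mathsf T}a^k-\phi(b^k-Aa^k,Z^{k+1}).
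$$

Fix an epoch and condition on everything that precedes it. Write $b,\tau,\tau',Z,Z',a,L$ for $b^k,\tau_k,\tau_{k+1},Z^k,Z^{k+1},a^k,L_k$. We always have $L\le\tau$.

Call $v\in\mathbb R^N$ a *plan* if $v\ge0$ and $Av\le b$. Its *defect* at demand $d$ is

$$
D(v,d)=\phi(b,d)-r^{\mathsf T}v+\|(Sv-d)_+\|_1 .
$$

Removing from $v$ the units that exceed demand gives a feasible solution of (1), and costs at most one per unit. Therefore

$$
D(v,d)\ge0,\qquad \phi(b,d)-\phi(b,d')\le\|(d-d')_+\|_1,\qquad |D(v,d)-D(v,d')|\le2\|d-d'\|_1.\tag{3}
$$

**Step 2: Reduction to a nearby plan.** Let $u=\tau'p_{\min}/(16\Delta)$. Define the good event

$$
\mathcal E=\Big\{\tfrac12\tau p_j\le X_j\le\tfrac32\tau p_j\ \text{ and }\ Z'_j\ge\tfrac12\tau'p_j\ \text{ for all }j\Big\}.
$$

The next lemma says that after the epoch we can still complete any plan that is close to the sampled solution.

**Lemma 2.** *Suppose $u\ge1$. Then $\mathbb P(\mathcal E^c)\le3n\exp(-\tau'p_{\min}/48)$. On $\mathcal E$, every plan $v$ with $\|v-y(b,X)\|_\infty\le u$ satisfies $L\le D(v,Z)$.*

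**Step 3: Existence of a nearby plan.** We need one property of tableaux. A matrix with bounded entries can have many large singular values. A tableau cannot, because its entries remain bounded after every sequence of pivots. Let $\|\cdot\|_*$ denote the sum of the singular values.

**Lemma 3.** *For every basis $I$ and all $\alpha\in\mathbb R^N$, $\beta\in\mathbb R^n$,*

$$
\|\operatorname{diag}(\alpha)H_I\operatorname{diag}(\beta)\|_*\le3\kappa(1+\log n)\|\alpha\|_2\|\beta\|_2 .
$$

For $w>0$, we measure coordinatewise distance by the penalty

$$
F(z)=\sum_{e=1}^N\big(\cosh(z_e/w)-1\big).
$$

**Proposition 1 (Proximity of Two Samples).** *Suppose $\tau p_{\min}\ge1$. Let $X$ and $X'$ be independent vectors generated as in line 1 of Algorithm 1. For every $b$ and $w$, there is a plan $v$, depending on $(X,X')$, such that*

$$
\mathbb E\big[D(v,X')+F(v-y(b,X))\big]\le C\Big(\frac{\kappa\tau\log n}{w}+N\Big).
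$$

To prove it, we choose $v$ by a penalized version of (1), and move the demand from $X$ to $X'$ along a path on which its law is constant. The rate at which the expected cost grows is given by a trace, which measures how the prices of the demand constraints respond to $X$. This response factors through a tableau, so Lemma 3 bounds the trace by a multiple of the square root of the cost itself. Integrating this differential inequality gives the result.

**Step 4: Bound the loss of each epoch.** We apply Proposition 1 with $w$ of order $u/\log\tau$. This gives part (i) below. Part (ii) is the standard sensitivity argument.

**Proposition 2.** *If $\tau'\ge1$, then*

$$
\text{(i)}\quad\mathbb E[L]\le C\Big(\frac{\tau}{\tau'}\Lambda\log n\log\tau+\sqrt\tau\Big),\qquad\qquad
\text{(ii)}\quad\mathbb E[L]\le C\Lambda\tau\exp\Big(-\frac{c\,\tau'^2}{\Lambda^2\tau}\Big).
$$

*If $\tau'=0$, then* (iii) $\mathbb E[L]\le2N+2\sqrt{n\tau}$.

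We can now prove Theorem 1. Let $\tau^*=C_0\Lambda^2\log\Lambda$, where $C_0$ is a large absolute constant. There are four kinds of epochs.

1. In an accelerated epoch, $\Lambda\le\tau^{1/8}$ and $\tau'\ge\tau^{3/4}$. Part (ii) gives $\mathbb E[L]\le C\tau^{9/8}\exp(-c\tau^{1/4})$, whose sum over all integers $\tau$ is at most $C$.
2. In a halving epoch, $\tau/\tau'\le3$. If $\tau>\tau^*$, part (ii) gives $\mathbb E[L]\le C\Lambda\tau\exp(-c\tau/\Lambda^2)$. The sum over all integers $\tau>\tau^*$ is at most $C\Lambda^5\exp(-c\tau^*/(2\Lambda^2))$, which is at most $C$ when $C_0$ is large.
3. There are $O(\log\Lambda)$ halving epochs with $\tau\le\tau^*$. By part (i), each contributes at most $C\Lambda\log^2\Lambda$.
4. The last epoch has $L\le\tau_M\le n$.

Adding these contributions gives $\mathrm{Reg}(T)\le C\Lambda\log^3\Lambda$.

Both schedules satisfy $\tau_{k+1}\le\tau_k/2$, so the total number of samples is Poisson with mean at most $2T$. It exceeds $3T$ with probability at most $\exp(-T/6)$. Restricting the policy to $3T$ samples therefore adds at most $T\exp(-T/6)\le3$ to the regret. ∎

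### 2.4 Finite Resolving

Suppose now that only $M$ solves are allowed. For $T\ge n$, let $R=(T/n)^{1/(M+1)}$. Take $\tau_k=\lceil TR^{1-k}\rceil$ for $k=1,\dots,M$, deleting repeated values.

**Theorem 2.** *Under this schedule, the SIR policy satisfies*

$$
\mathrm{Reg}(T)\le CM\Lambda\,(T/n)^{1/(M+1)}\log^2T .
$$

In the setting of Table 1, two solves already reduce the loss per type from $\sqrt B$ to $\tilde O(B^{1/3})$.

## 3 Lower Bounds

The SIR policy uses samples in place of expected demand, and it uses many of them. This section shows what is lost without either feature. Both results have $\Delta=1$ and $\kappa=1$, and both use disjoint copies of one small network, which we call a *cell*.

A cell has $\ell$ *feeder* resources, each with inventory $B$, and one *trunk* resource with inventory $h$. It has the following $3\ell+1$ customer types.

| Type | Resources used (one unit each) | Reward | Expected demand |
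|---|---|---|---|
| local $i$, for $i\le\ell$ | feeder $i$ | $1$ | $B+x_i$ |
| idle $i$, for $i\le\ell$ | none | $0$ | $B-x_i$ |
| through $i$, for $i\le\ell$ | feeder $i$ and trunk | $2/3$ | $B$ |
| direct | trunk | $1/3$ | $B$ |

The network consists of $\lfloor n/(3\ell+1)\rfloor$ cells, completed to $n$ types by further idle types with expected demand $B$. The horizon is $T=nB$. Each type uses at most one feeder and one trunk, so $A$ is totally unimodular.

Whether direct customers should be accepted depends on the total feeder capacity that local customers leave unused. Each feeder leaves about $\sqrt B$ units. These amounts do not cancel, because excess demand on one feeder cannot use spare capacity on another. About $\sqrt B$ feeders therefore determine the right decision for all $B$ direct customers.

### 3.1 Unknown Arrival Probabilities

The expected unused capacity is a nonsmooth function of the arrival rates. A short history cannot estimate it accurately, even after averaging over many feeders.

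**Theorem 3.** *Let $0\le\varepsilon\le10^{-4}$, let $B\ge C$ be an integer, let $n\ge B^{1/2+800\varepsilon}\log^2B$, and let $T=nB$. There is a totally unimodular instance $(A,b,r)$ with $n$ types that has the following property. Consider any policy whose only information about $p$ consists of the arrivals so far and at most $\varepsilon T$ independent historical requests. For some $p$ with all entries in $[\frac1{2n},\frac3{2n}]$, this policy has*

$$
\mathrm{Reg}(T)\ge\frac{c\,n\,B^{1/2-800\varepsilon}}{\log^{3/2}B}.
$$

Taking $\varepsilon=0$ and $B$ as large as allowed gives regret $\tilde\Omega(n^2)$. On the same instances, the SIR policy with the halving schedule and $3T$ historical requests has regret $O(n\log^3n)$.

**Remark 2 (Tightness).** For $\varepsilon=0$, Theorem 3 is tight up to the logarithm, by the usual doubling scheme. Reject the first customer and split the other periods into blocks of lengths $1,2,4,\dots$, truncating the last. In a block of length $s$, use the quotas $\lfloor y(sb/T,\hat Z)\rfloor$, where $\hat Z$ counts the preceding $s$ arrivals. By (3) and the argument for Proposition 2(iii), the expected reward of the block is at least

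$$
\frac sT\,\phi(b,Tp)-\min\{s,\ n+3\sqrt{ns}\}.
$$

Concavity gives $\phi(b,Tp)\ge\mathbb E[\phi(b,Z)]$, so the regret is $O(\sqrt{nT})=O(n\sqrt B)$. ∎

### 3.2 Resolving the Fluid LP

We recall the known-probability argmax policy, called AIR-KP by Li, Wang and Zhang (2024). At a resolving time with $\tau$ periods left, it sets a forecast $\hat d=\tau p$ and a target $\hat y$ equal to an optimal solution of (1) for this forecast and the current inventory. It accepts a type-$j$ customer exactly when inventory permits, $\hat y_j\ge1$ and $\hat y_j\ge\hat d_j/2$. It lowers $\hat d_j$ by one at each type-$j$ arrival, and $\hat y_j$ by one at each type-$j$ acceptance. With resolving in every period, this is essentially the fluid Bayes selector of Vera and Banerjee (2021).

**Theorem 4.** *Let $B\ge C$ be an integer, let $n\ge40\sqrt B$, and let $T=nB$. There is a totally unimodular instance with $n$ equally likely types on which AIR-KP has regret at least $cn\sqrt B$, under every resolving schedule that contains the first period.*

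The reason is that the fluid LP predicts almost no unused feeder capacity, whereas a single sample predicts the total amount accurately.

By Theorem 1, the optimal online policy that knows $p$ is within $O(n\log^3n)$ of the hindsight value on these instances. Hence Theorems 3 and 4 also hold against that benchmark when $B$ is large and $n$ is polynomial in $B$.

## 4 Concluding Remarks

On totally unimodular networks with $n$ types of comparable frequency, the optimal horizon-independent regret is $\tilde\Theta(n)$. A policy that solves a few LPs for sampled demand attains it. The fluid argmax policy, and every policy without historical data, can lose $\tilde\Omega(n^2)$. Neither gap is visible when the network is fixed and only $T$ grows.

Several questions remain. We have not optimized the constants or the powers of the logarithms, and we do not know whether $\log n$ can be replaced by $\log B$ in Theorem 1. The history needed for polylogarithmic loss per type has length between $cT$ and $3T$, and the exact threshold is open. It would also be useful to extend Proposition 1 to continuously distributed rewards.

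## References

Arlotto A, Gurvich I (2019) Uniformly bounded regret in the multisecretary problem. *Stochastic Systems*.

Asadpour A, Wang X, Zhang J (2020) Online resource allocation with limited flexibility. *Management Science*.

Banerjee S, Freund D (2024) Good prophets know when the end is near. *Management Science*.

Besbes O, Kanoria Y, Kumar A (2025) Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. *Operations Research*.

Boucheron S, Lugosi G, Massart P (2013) *Concentration Inequalities*. Oxford University Press.

Bumpensanti P, Wang H (2020) A re-solving heuristic with uniformly bounded loss for network revenue management. *Management Science*.

Cai TT, Low MG (2011) Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Annals of Statistics*.

Chen LHY, Goldstein L, Shao QM (2011) *Normal Approximation by Stein's Method*. Springer.

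Chen Y, Kanoria Y, Kumar A, Zhang W (2023) Feature based dynamic matching. *ACM Conference on Economics and Computation*.

Ekbatani F, Natura B, Végh LA (2022) Circuit imbalance measures and linear programming. *Surveys in Combinatorics*.

Jasin S, Kumar S (2012) A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. *Mathematics of Operations Research*.

Lepski O, Nemirovski A, Spokoiny V (1999) On estimation of the $L_r$ norm of a regression function. *Probability Theory and Related Fields*.

Li G, Wang Z, Zhang J (2024) Infrequent resolving algorithm for online linear programming. arXiv:2408.00465.

Li M, Zhang J (2026) A first-order learning algorithm for online resource allocation with constant regret. arXiv:2609.05895.

Mangasarian OL, Shiau TH (1987) Lipschitz continuity of solutions of linear inequalities, programs and complementarity problems. *SIAM Journal on Control and Optimization*.

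Matoušek J, Nikolov A, Talwar K (2020) Factorization norms and hereditary discrepancy. *International Mathematics Research Notices*.

Pisier G (1986) Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Mathematics* 1206.

Talluri K, van Ryzin G (1999) A randomized linear programming method for computing network bid prices. *Transportation Science*.

Vera A, Banerjee S (2021) The Bayesian prophet: A low-regret framework for online decision making. *Management Science*.

Xie Y, Ma W, Xin L (2025) The benefits of delay to online decision making. *Management Science*.

Xu H, Shen O, Glynn P, Ye Y, Jaillet P (2026) A single-sample polylogarithmic regret bound for nonstationary online linear programming. arXiv:2603.14673.

# Appendix

## A Probability Inequalities

We use the following standard facts. See Boucheron, Lugosi and Massart (2013) for the first three, and Chen, Goldstein and Shao (2011, Chapter 4) for the last.

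- **Chernoff.** Let $Y$ be binomial or Poisson with mean $\lambda$, and let $0\le\delta\le1$. Each of the events $Y\ge(1+\delta)\lambda$ and $Y\le(1-\delta)\lambda$ has probability at most $\exp(-\delta^2\lambda/3)$.
- **McDiarmid.** Suppose a function of $k$ independent variables changes by at most $a$ when one variable changes. Then it deviates from its mean by at least $t$ with probability at most $2\exp(-2t^2/(ka^2))$.
- **Efron–Stein.** The variance of a function of independent variables is at most half the sum, over the variables, of the expected squared change caused by resampling that variable.
- **Normal approximation.** Let $Y$ be binomial with mean $\lambda$ and variance $s^2$, and let $\xi$ be standard normal. Then $|\mathbb E\psi(Y)-\mathbb E\psi(\lambda+s\xi)|\le C$ for every 1-Lipschitz function $\psi$.

## B Omitted Proofs

### B.1 Proofs of Lemmas 1 and 3

Let $I$ be a basis. Let $J$ be a set of $k$ types whose demand rows belong to $I$, and let $E$ be a set of $k$ options. Form $I'$ by replacing those demand rows with the nonnegativity rows of $E$. The matrix $P_{I'}P_I^{-1}$ agrees with the identity outside the replaced rows, and its block on the replaced positions is $-(H_I)_{E,J}$. Hence

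$$
|\det(H_I)_{E,J}|=|\det P_{I'}|\,/\,|\det P_I|.\tag{4}
$$

A column of $H_I$ whose demand row is not in $I$ is zero.

*Proof of Lemma 1.* In the first case $P$ is totally unimodular, and (4) with $k=1$ gives $\kappa=1$.

In the second case, expand both determinants in (4) along their unit rows. A nonzero tableau entry is then, up to sign, a ratio of determinants of two nonsingular submatrices of $A$ that have the same rows and differ in at most one column.

View the rows of such a submatrix as vertices, and its columns with two ones as edges. By nonsingularity, each connected component carries as many columns as vertices. It is therefore either a tree with one unit column, whose determinant is $\pm1$, or a graph with a single cycle. In the latter case the cycle must be odd, and the determinant is $\pm2$. So the whole determinant is $\pm2^s$, where $s$ is the number of cycles. The cycles are disjoint, so changing one column raises $s$ by at most one. ∎

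*Proof of Lemma 3.* We first show by induction on $k$ that every $k\times k$ minor of every tableau has absolute value at most $\kappa^k$. The case $k=1$ is the definition of $\kappa$.

Suppose $(H_I)_{E,J}$ is nonsingular, and choose a nonzero entry $(e,j)$ in it. Replacing the demand row of $j$ by the nonnegativity row of $e$ gives a basis $I_1$. By (4),

$$
|\det(H_I)_{E,J}|=|(H_I)_{ej}|\cdot|\det(H_{I_1})_{E\setminus e,\,J\setminus j}|\le\kappa\cdot\kappa^{k-1}.
$$

Now let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $W=\operatorname{diag}(\alpha)H_I\operatorname{diag}(\beta)$. By the Cauchy–Binet formula, the $k$-th elementary symmetric polynomial of their squares equals the sum of the squared $k\times k$ minors of $W$. Hence

$$
\sigma_k^{2k}\le\kappa^{2k}\sum_{|E|=|J|=k}\ \prod_{e\in E}\alpha_e^2\prod_{j\in J}\beta_j^2\le\frac{(\kappa\|\alpha\|_2\|\beta\|_2)^{2k}}{(k!)^2}.
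$$

Since $k!\ge(k/3)^k$, we get $\sigma_k\le3\kappa\|\alpha\|_2\|\beta\|_2/k$. Summing over $k\le n$ proves the lemma. ∎

### B.2 Proof of Lemma 2

Since $u\ge1$, we have $\tau p_j\ge\tau'p_j\ge16$. The integer part of $X_j$ is Poisson with mean $\tau p_j$, and it exceeds $\frac54\tau p_j$ whenever $X_j>\frac32\tau p_j$. The Chernoff bound and a union bound give the estimate of $\mathbb P(\mathcal E^c)$.

Write $y=y(b,X)$. On $\mathcal E$, the margin subtracted from $y_e$ for $e\in O_j$ lies between $\tau'p_j/(8\Delta)$ and $3\tau'p_j/(8\Delta)$. In particular it is at least $u$, so

$$
a_e\le q_e\le(y_e-u)_+\le v_e .
$$

Thus $z=v-a$ satisfies $z\ge0$ and $Az\le b-Aa$. For each type $j$ there are two cases.

- No type-$j$ customer is rejected in the epoch. Then $(Sa)_j=Z_j-Z_j'$, so $(Sz)_j-Z_j'=(Sv)_j-Z_j$.
- Some type-$j$ customer is rejected. Then $a_e=q_e$ for all $e\in O_j$, so $z_e\le u+1+3\tau'p_j/(8\Delta)\le\tau'p_j/(2\Delta)$. Hence $(Sz)_j\le\tau'p_j/2\le Z'_j$.

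It follows that $\|(Sz-Z')_+\|_1\le\|(Sv-Z)_+\|_1$. The first inequality of (3), applied with inventory $b-Aa$, gives

$$
\phi(b-Aa,Z')\ge r^{\mathsf T}v-r^{\mathsf T}a-\|(Sv-Z)_+\|_1 .
$$

This is the inequality $L\le D(v,Z)$. ∎

### B.3 Proof of Proposition 1

We fix $b$ and omit it from $\phi$ and $y$. Let $\eta=\kappa\log n/w$ and $\gamma_j=\eta\tau p_j$, so that $\sum_j\gamma_j=\eta\tau$. Let $f(z)=\cosh(z/w)-1$. For $y\in\mathbb R^N$ and $d\in\mathbb R_+^n$, define

$$
\Psi(y,d)=\max_{v\ge0,\ Av\le b}\Big\{r^{\mathsf T}v-\sum_j\frac{((Sv)_j-d_j)_+^2}{2\gamma_j}-F(v-y)\Big\}.
$$

The objective is strongly concave in $v$, and its gradient is locally Lipschitz in all the variables. So the maximizer $v=v(y,d)$ is unique and locally Lipschitz. Define the prices

$$
\mu_j(y,d)=((Sv)_j-d_j)_+/\gamma_j .
$$

By the envelope theorem, $\nabla_d\Psi=\mu$.

Let $G(y,d)=\phi(d)+\eta\tau/2-\Psi(y,d)$. We have

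$$
G(y,d)\ge D(v,d)+F(v-y)\ge F(v-y),\qquad G(y(d),d)\le\eta\tau/2.\tag{5}
$$

The first claim follows from $z\le z^2/(2\gamma_j)+\gamma_j/2$ and (3). The second follows by using $y(d)$ as a candidate in the maximum. It therefore suffices to prove

$$
\mathbb E\,G(y(X),X')\le C(\eta\tau+N).\tag{6}
$$

**(a) Response of the prices.** Fix $d$ and two points $y,\tilde y$. Write $\delta$ for the value of a quantity at $\tilde y$ minus its value at $y$, and let $\omega_e=f'(v_e-y_e)$. Test the first-order optimality condition of each maximizer against the other, and add the two inequalities. This gives

$$
\delta\mu^{\mathsf T}S\,\delta v+\delta\omega^{\mathsf T}\delta v\le0 .
$$

The map $z\mapsto z_+$ is nondecreasing and 1-Lipschitz, so $\delta\mu_j\,(S\delta v)_j\ge\gamma_j(\delta\mu_j)^2$.

By the mean value theorem, $\delta\omega_e=\bar\rho_e(\delta v_e-\delta y_e)$, where $\bar\rho_e>0$ is a value of $f''$ between $v_e-y_e$ and $\tilde v_e-\tilde y_e$. Completing the square gives $\delta\omega_e\,\delta v_e\ge-\bar\rho_e(\delta y_e)^2/4$. Therefore

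$$
\sum_j\gamma_j(\delta\mu_j)^2\le\sum_e\bar\rho_e(\delta y_e)^2.\tag{7}
$$

For almost every $x$, the map $y(\cdot)$ has a tableau $H$ as its derivative at $x$, and the locally Lipschitz map $\mu(y(\cdot),d)$ has a derivative $J\in\mathbb R^{n\times n}$ there. At such a point, let $\rho_e=f''(v_e-y_e(x))$, where $v=v(y(x),d)$. Apply (7) to $y(x)$ and $y(x+tz)$, divide by $t^2$, and let $t\to0$. We obtain

$$
\|\operatorname{diag}(\sqrt\gamma)Jz\|_2\le\|\operatorname{diag}(\sqrt\rho)Hz\|_2\qquad\text{for all }z\in\mathbb R^n .
$$

Hence $\operatorname{diag}(\sqrt\gamma)J=K\operatorname{diag}(\sqrt\rho)H$ for some matrix $K$ of operator norm at most one. For every $s\in\mathbb R^n$, it follows that

$$
\Big|\sum_js_jJ_{jj}\Big|=\Big|\operatorname{tr}\Big(K\operatorname{diag}(\sqrt\rho)H\operatorname{diag}(s/\sqrt\gamma)\Big)\Big|\le\big\|\operatorname{diag}(\sqrt\rho)H\operatorname{diag}(s/\sqrt\gamma)\big\|_* .
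$$

Since $f''=(f+1)/w^2$, (5) gives $\sum_e\rho_e\le(G(y(x),d)+N)/w^2$. Lemma 3 now yields

$$
\Big|\sum_js_jJ_{jj}\Big|\le C\eta\,\big(G(y(x),d)+N\big)^{1/2}\Big(\sum_j\frac{s_j^2}{\gamma_j}\Big)^{1/2}.\tag{8}
$$

**(b) Gaussian coordinates.** Let $\lambda_j=\tau p_j\ge1$. Let $Q_j$ be the increasing map that sends a standard normal variable to the law of $X_j$. It is locally Lipschitz, and smooth outside a discrete set. We claim that

$$
0\le Q_j'(z)\le3\sqrt{\lambda_j}\,(1+|z|).\tag{9}
$$

Drop the index $j$, and let $\pi_k$ be the Poisson$(\lambda)$ probabilities.

- If $k\ge\lambda$, then $\pi_{k+i}/\pi_k\le\prod_{l=1}^i(1+l/\lambda)^{-1}$. All factors are at most one, and those with $l\ge\sqrt\lambda$ are at most $(1+\lambda^{-1/2})^{-1}$.
- If $k<\lambda$, then $\pi_{k-i}/\pi_k\le\prod_{l=0}^{i-1}(1-l/\lambda)$ for $i\le k$. All factors are at most one, and those with $l\ge\sqrt\lambda$ are at most $1-\lambda^{-1/2}$.

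In either case, the sum of these ratios over $i\ge0$ is at most $\lceil\sqrt\lambda\rceil+\sqrt\lambda\le3\sqrt\lambda$. Thus

$$
\min\Big\{\sum_{i\le k}\pi_i,\ \sum_{i\ge k}\pi_i\Big\}\le3\sqrt\lambda\,\pi_k .
$$

Let $\Phi$ be the normal distribution function. If $Q(z)\in(k,k+1)$, then $Q'(z)=\Phi'(z)/\pi_k$, and the minimum above is at least $\Phi(-|z|)$. The Mills ratio bound $\Phi'(z)\le(1+|z|)\Phi(-|z|)$ now gives (9).

**(c) Integrability.** Using $y(x)$ as a candidate in the maximum gives a lower bound on $\Psi$. Using (3) and $z\le z^2/(4\gamma_j)+\gamma_j$ gives an upper bound. Together,

$$
-\sum_j\frac{x_j^2}{2\gamma_j}\le\Psi(y(x),d)\le\|d\|_1+\eta\tau-\frac14\sum_j\gamma_j\mu_j^2-F(v-y(x)).
$$

Hence $\mu$, $G$, $\rho$ and $J$ are bounded by polynomials in $(x,d)$. By (9), $Q_j$ and $Q_j'$ also grow at most polynomially. This justifies the uses of Fubini's theorem and of Gaussian integration by parts below.

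**(d) Interpolation.** The coordinates of $X$ are independent. We may therefore write $X=Q(\xi)$ and $X'=Q(\xi')$, where $\xi,\xi'$ are independent standard Gaussian vectors and $Q$ acts coordinatewise. For $t\in[0,\pi/2]$, let

$$
\zeta=\xi\cos t+\xi'\sin t,\qquad\zeta^\perp=-\xi\sin t+\xi'\cos t,\qquad g(t)=\mathbb E\,G\big(y(Q(\xi)),Q(\zeta)\big).
$$

The vectors $\zeta$ and $\zeta^\perp$ are independent standard Gaussians, and $d\zeta/dt=\zeta^\perp$. In particular, $\mathbb E\,\phi(Q(\zeta))$ does not depend on $t$. So $g$ is absolutely continuous, and for almost every $t$,

$$
g'(t)=-\mathbb E\sum_j\mu_j\big(y(Q(\xi)),Q(\zeta)\big)\,Q_j'(\zeta_j)\,\zeta_j^\perp .
$$

Condition on $\zeta$ and substitute $\xi=\zeta\cos t-\zeta^\perp\sin t$. For $t>0$, the vector $Q(\xi)$ has a conditional density. Hence part (a) applies almost surely with $x=Q(\xi)$ and $d=Q(\zeta)$. Integrating by parts in $\zeta^\perp$ gives

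$$
g'(t)=\sin t\cdot\mathbb E\sum_js_jJ_{jj},\qquad s_j=Q_j'(\zeta_j)\,Q_j'(\xi_j).
$$

By (9), $\mathbb E s_j^2\le C\lambda_j^2$. Therefore $\mathbb E\sum_js_j^2/\gamma_j\le C\tau/\eta$. Inequality (8) and the Cauchy–Schwarz inequality give

$$
g'(t)\le C\sqrt{\eta\tau}\,\sqrt{g(t)+N}.
$$

By (5), $g(0)\le\eta\tau/2$. Integrating, we get

$$
\sqrt{g(\pi/2)+N}\le\sqrt{\eta\tau/2+N}+C\sqrt{\eta\tau}.
$$

Since $g(\pi/2)=\mathbb E\,G(y(X),X')$, this proves (6). ∎

### B.4 Proof of Proposition 2

(i) If $u<1$, then $\tau'<16\Lambda$, and the claim follows from $L\le\tau$. Assume $u\ge1$.

Extend the sequence of the $\tau$ remaining arrivals by further independent draws from $p$. Let $X'$ count the types in an initial segment of independent Poisson$(\tau)$ length, and add independent uniform variables. Then $X'$ is an independent copy of $X$, and $\mathbb E\|X'-Z\|_1\le\sqrt\tau+n$.

Let $v$ be the plan from Proposition 1 with $w=u/\log(2\tau+2)$, and write $y=y(b,X)$. If $\|v-y\|_\infty>u$, then $F(v-y)\ge\tau\ge L$. Otherwise, Lemma 2 applies on $\mathcal E$. By (3), in all cases

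$$
L\le D(v,X')+F(v-y)+2\|X'-Z\|_1+\tau\mathbf 1_{\mathcal E^c}.
$$

The first two terms have total expectation at most $C(\tau/\tau')\Lambda\log n\log\tau$. The third has expectation at most $2\sqrt\tau+2n$. For the last, note that $z\min\{1,3n\exp(-z/48)\}\le48\log(3n)$ for all $z\ge0$. Taking $z=\tau'p_{\min}$ gives $\tau\,\mathbb P(\mathcal E^c)\le C(\tau/\tau')\Lambda\log n$.

(ii) If $\tau'<64\Lambda^2$, then $\tau'^2/(\Lambda^2\tau)<64$, and the claim follows from $L\le\tau$. Otherwise $u/\kappa=\tau'/(16\Lambda)\ge4n$.

The plan $y(b,Z)$ has defect zero at $Z$. By Lemma 2,

$$
\mathbb E[L]\le\tau\,\mathbb P(\mathcal E^c)+\tau\,\mathbb P\big(\|y(b,X)-y(b,Z)\|_\infty>u\big).
$$

Let $Y$ be the Poisson sample size used for $X$. Let $\tilde Z$ count the first $\tau$ samples of the same sequence, extended if necessary. By (2),

$$
\|y(b,X)-y(b,\tilde Z)\|_\infty\le\kappa(|Y-\tau|+n).
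$$

This is at most $u/2$ unless $|Y-\tau|>u/(4\kappa)$, an event of probability at most $2\exp(-u^2/(48\kappa^2\tau))$.

Each coordinate of $y(b,\tilde Z)-y(b,Z)$ is a mean-zero function of $2\tau$ independent types. By (2), it changes by at most $2\kappa$ when one type changes. McDiarmid's inequality shows that some coordinate exceeds $u/2$ in absolute value with probability at most $2N\exp(-u^2/(16\kappa^2\tau))$.

Finally, $\tau'p_{\min}\ge\tau'^2/(\Lambda^2\tau)$ and $n\le N\le\Lambda$. Adding the three failure probabilities proves (ii).

(iii) Here $q=\lfloor y(b,X)\rfloor$, and the unused quota of type $j$ is at most $(X_j-Z_j)_+$. Hence

$$
r^{\mathsf T}a\ge\phi(b,X)-N-\|(X-Z)_+\|_1 .
$$

By (3), $L\le N+\|X-Z\|_1$. The claim follows from

$$
\mathbb E\|X-Z\|_1\le n+2\sum_j\sqrt{\tau p_j}\le N+2\sqrt{n\tau}.\qquad∎
$$

### B.5 Proof of Theorem 2

In every epoch but the last, $\tau/\tau'\le2R$. Let $C_0$ be a large absolute constant.

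- If $\tau\le C_0R^2\Lambda^2\log T$, Proposition 2(i) gives $\mathbb E[L]\le CR\Lambda\log^2T$.
- Otherwise, Proposition 2(ii) gives $\mathbb E[L]\le C\Lambda T\cdot T^{-1}=C\Lambda$.

The last epoch has $\tau\le2nR^2$, so Proposition 2(iii) gives $\mathbb E[L]\le CR\Lambda$. There are at most $M$ epochs. ∎

### B.6 Two Properties of a Cell

Define the *loss* of a cell as its hindsight LP value minus the reward that the policy earns in it. Losses are nonnegative, and the regret is the sum of their expectations.

Let $Z_i$, $Z_i^{\rm th}$ and $Z^{\rm dir}$ be the total local, through and direct demands of a cell. The through demand that fits in the unused feeder capacity is

$$
U=\sum_{i=1}^\ell U_i,\qquad U_i=\min\{(B-Z_i)_+,\ Z_i^{\rm th}\}.
$$

**Lemma 4.** *If $U\ge h$, the loss is at least one third of the number of accepted direct customers. If $U+Z^{\rm dir}\le h$, it is at least one third of the number of rejected direct customers.*

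*Proof.* Let $V=\sum_i\min\{Z_i,B\}$, and suppose the policy accepts $a$ direct customers.

In the first case, the hindsight value is at least $V+\frac23h$. The policy earns at most $V+\frac23(h-a)+\frac13a$.

In the second case, the hindsight value is at least $V+\frac23U+\frac13Z^{\rm dir}$. The reward from each feeder is largest when local customers are served first, so the policy earns at most $V+\frac23U+\frac13a$. ∎

**Lemma 5.** *Suppose $B\ge C$, $n\ge\sqrt B$ and $|x_i|\le\sqrt B\log B$ for all $i$. For fixed $x$ and a standard normal variable $\xi$,*

$$
\mathbb E[U_i]=\mathbb E(\sqrt B\,\xi-x_i)_++O(\log B),\qquad\operatorname{Var}(U)\le C\ell B .
$$

*Moreover, $\mathbb E[U_i]$ depends on $x$ only through $x_i$.*

*Proof.* The joint law of $(Z_i,Z_i^{\rm th})$ depends only on $x_i$. We have $U_i=(B-Z_i)_+$ unless $Z_i<B/2$ or $Z_i^{\rm th}<B/2$, and these events have probability at most $\exp(-cB)$ each.

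The variable $Z_i$ is binomial with mean $B+x_i$. Its variance differs from $B$ by at most $|x_i|+3B/n$, so its standard deviation is $\sqrt B+O(\log B)$. The normal approximation gives the formula for the mean.

Resampling one arrival changes $U$ by at most two, and changes it only if the old or the new arrival belongs to the cell. This has probability at most $2(3\ell+1)/n$. The Efron–Stein inequality gives the variance bound. ∎

### B.7 Proof of Theorem 3

If $\varepsilon<1/\log B$, we give the policy more data and raise $\varepsilon$ to $1/\log B$. This changes $B^{800\varepsilon}$ by at most an absolute constant factor. We may thus assume

$$
1/\log B\le\varepsilon\le10^{-4},\qquad n\ge cB^{1/2+800\varepsilon}\log^2B .
$$

Below, $o(1)$ refers to $B\to\infty$ and is uniform in $n$ and $\varepsilon$.

**(a) Two priors.** Let $K$ be the least multiple of four with $K\ge2\log_2B$, so that $K\le4\log B$. Let $\nu=\sqrt{B/(100\varepsilon K)}$. Let $\sigma_1,\dots,\sigma_K$ be independent uniform signs. Define $\Pi_\pm$ as the law of

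$$
x=\nu(\sigma_1+\dots+\sigma_K)\qquad\text{conditioned on}\qquad\sigma_1\cdots\sigma_K=\pm1 .
$$

Then $|x|\le K\nu\le\sqrt B\log B$. For large $B$, all arrival probabilities therefore lie in $[\frac1{2n},\frac3{2n}]$.

The conditioning multiplies the law of the signs by $1\pm\sigma_1\cdots\sigma_K$. It follows that $\Pi_+$ and $\Pi_-$ have mean zero and the same moments of every order below $K$, and that

$$
\mathbb E_\pm\cos(\omega x)=\cos^K(\omega\nu)\pm\sin^K(\omega\nu).
$$

We give each cell an independent uniform sign, and draw its parameters $x_1,\dots,x_\ell$ independently from the corresponding prior.

**(b) The priors call for different decisions.** Let $m_\pm$ be the mean of $U_i$ under $\Pi_\pm$, and let $\Gamma=m_--m_+$. By Lemma 5,

$$
m_\pm=\tfrac12\mathbb E_\pm|\sqrt B\,\xi-x|+O(\log B).
$$

The identity $|z|=\frac2\pi\int_0^\infty\omega^{-2}(1-\cos\omega z)\,d\omega$ then gives

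$$
\Gamma=\frac2\pi\int_0^\infty\frac{\sin^K(\omega\nu)}{\omega^2}\exp\Big(-\frac{B\omega^2}2\Big)d\omega+O(\log B).
$$

The integrand is nonnegative. On the interval where $\omega\nu\in[\frac\pi2-K^{-1/2},\frac\pi2]$, we have $\sin^K(\omega\nu)\ge\frac12$ and $\omega\le2/\nu$. So the integral is at least $\nu\exp(-200\varepsilon K)/(8\sqrt K)$. For large $B$, this yields

$$
\Gamma\ge\frac{c\,B^{1/2-800\varepsilon}}{\sqrt\varepsilon\,\log B}\ge B^{1/3}.\tag{10}
$$

Choose $\ell=\lceil4B/\Gamma\rceil$ and $h=\lceil\ell m_+\rceil+2B$. This fixes $(A,b,r)$, independently of the random signs and parameters. Since $\Gamma\le B$, we have $\ell\le5B/\Gamma\le5B^{2/3}$. By (10) and the assumption on $n$, we also have $4\ell\le n$. Hence there are at least $n/(8\ell)\ge n\Gamma/(40B)$ cells.

Fix a cell and its sign. By Lemma 5, $\mathbb E[U\mid x]$ is a sum of $\ell$ independent terms of size $O(\sqrt B\log B)$, and $\operatorname{Var}(U\mid x)\le C\ell B$. Thus

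$$
\operatorname{Var}(U)\le C\ell B\log^2B=o(B^2).
$$

The mean of $U$ is $\ell m_+$ under the sign $+$, and at least $\ell m_++4B$ under the sign $-$. The variable $Z^{\rm dir}$ has mean $B$ and variance at most $B$. Chebyshev's inequality gives

$$
\mathbb P_+(U+Z^{\rm dir}\le h)=1-o(1),\qquad\mathbb P_-(U\ge h)=1-o(1).\tag{11}
$$

**(c) The priors cannot be distinguished early.** Let the *data* consist of the historical requests and the first $\lfloor\varepsilon T\rfloor$ arrivals.

First reveal the data with the types "local $i$" and "idle $i$" of the fixed cell merged, for each $i$. The law of this merged sequence does not depend on the parameters of the cell. The number $k_i$ of observations of pair $i$ is binomial with mean at most $4\varepsilon B$. By the Chernoff bound, with probability $1-o(1)$ we have $k_i\le8\varepsilon B$ for all $i$.

Given the merged sequence and the sign of the cell, the hidden labels of different pairs are independent. Encode those of one pair as $\chi\in\{\pm1\}^k$, with $+1$ for a local customer. Their density with respect to the uniform law is

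$$
\mathbb E_\pm\prod_{t=1}^k(1+\chi_tx/B).
$$

Expand the difference of the two densities in the orthonormal basis of products of the $\chi_t$. Terms of degree $l<K$ vanish. The coefficients of degree $l\ge K$ are at most $2(K\nu/B)^l$ in absolute value. So, when $k\le8\varepsilon B$, the squared total variation distance is at most

$$
\sum_{l\ge K}\binom kl\Big(\frac{K\nu}B\Big)^{2l}\le\sum_{l\ge K}\Big(\frac{3kK\nu^2}{B^2}\Big)^l\le\sum_{l\ge K}4^{-l}\le\frac{4}{B^4}.
$$

Adding the distances over the $\ell$ pairs shows that the laws of the data under the two signs are at total variation distance $o(1)$.

**(d) Conclusion.** Let $\mathcal F$ be the event that the policy accepts at least $\varepsilon B/4$ direct customers of the cell in the first $\lfloor\varepsilon T\rfloor$ periods. It depends only on the data and on the randomness of the policy. By (c),

$$
\mathbb P_-(\mathcal F)+\mathbb P_+(\mathcal F^c)\ge1-o(1).
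$$

With probability $1-o(1)$, at least $\varepsilon B/2$ direct customers arrive in these periods. In that case, $\mathcal F^c$ implies that at least $\varepsilon B/4$ of them are rejected. By Lemma 4 and (11), the expected loss of the cell is at least $(\frac12-o(1))\,\varepsilon B/12$.

Summing over the cells and using (10), the regret averaged over the prior is at least

$$
c\,\varepsilon n\Gamma\ge\frac{c\,n\sqrt\varepsilon\,B^{1/2-800\varepsilon}}{\log B}\ge\frac{c\,n\,B^{1/2-800\varepsilon}}{\log^{3/2}B}.
$$

Some $p$ in the support of the prior gives at least this regret. ∎

### B.8 Proof of Theorem 4

Take $x=0$, $\ell=\lceil9\sqrt B\rceil$ and $h=2B$. There are at least $cn/\sqrt B$ cells. Fix one of them. By Lemma 5,

$$
\mathbb E[U_i]=\sqrt{B/(2\pi)}+O(\log B)\ge\sqrt B/3,\qquad\operatorname{Var}(U)=o(B^2).
$$

Hence $U\ge h$ with probability $1-o(1)$.

Let $\varepsilon_0=10^{-6}$, and call the first $\lfloor\varepsilon_0T\rfloor$ periods *early*. Let $Y_i(t)$ be the number of local-$i$ arrivals in the first $t$ periods. By Doob's inequality,

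$$
\mathbb E\sum_i\max_{t\le\varepsilon_0T}|Y_i(t)-t/n|\le2\ell\sqrt{\varepsilon_0B}\le B/50 .
$$

By the Markov and Chernoff inequalities, the following three statements hold together with probability at least $1/2$:

- $U\ge h$;
- $\sum_i|Y_i(t)-t/n|\le B/10$ for all early $t$;
- every type of the cell has between $\varepsilon_0B/2$ and $2\varepsilon_0B$ early arrivals.

On this event, we claim that during the early periods the policy accepts all local and direct customers of the cell, and no through customer. We argue by induction on the period.

Suppose the claim holds before an early period $t$, and let $t_0\le t$ be the latest resolving time. At $t_0$, every type has the forecast

$$
d_0=B-(t_0-1)/n\in[(1-\varepsilon_0)B,\ B].
$$

Feeder $i$ has inventory $d_0+\delta_i$, where $\sum_i|\delta_i|\le B/10$. The trunk has inventory at least $2B-2\varepsilon_0B$, which exceeds $d_0+B/10$. So in every optimal fluid solution, the target is $\min\{d_0,d_0+\delta_i\}$ for local $i$, $(\delta_i)_+$ for through $i$, and $d_0$ for the direct type.

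Between $t_0$ and $t$, each target and each forecast falls by at most $2\varepsilon_0B$. At time $t$, the local and direct targets are therefore at least $0.8B$, the through targets are at most $0.1B$, and all forecasts lie in $[0.9B,B]$. Inventory is available, so the decision in period $t$ is as claimed.

The policy thus accepts at least $\varepsilon_0B/2$ direct customers while $U\ge h$. By Lemma 4, each cell has expected loss at least $\varepsilon_0B/12$. Summing over the cells gives $\mathrm{Reg}(T)\ge cn\sqrt B$. ∎
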